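# Two-coloured gaps define the integers: a short proof of Hieronymi's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hieronymi proved that the real field defines $\mathbb Z$ when it is expanded by a function that maps a power of a closed discrete set onto a somewhere dense set. We give a short, self-contained proof. It consists of one finite induction, based on the continuity of the distance to a finite set, and one explicit formula.

## 1. Introduction

**Theorem** (Hieronymi [2, Theorem 1.1]). *Let $D\subseteq\mathbb R$ be closed and discrete, and let $f:D^n\to\mathbb R$ be such that $f(D^n)$ is somewhere dense. Then $(\mathbb R,+,\cdot,f)$ defines $\mathbb Z$.*

In particular, $(\mathbb R,+,\cdot,2^{\mathbb Z},3^{\mathbb Z})$ defines $\mathbb Z$, which answered a question of van den Dries.

### Previous proofs

I know of three proofs. Each works with a function of one variable, so each needs a preliminary reduction to $n=1$.

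- Hieronymi [2] uses a Lebesgue measure estimate to construct a rapidly growing sequence in $D$. He codes it by a real number and applies Miller's lemma on asymptotic extraction of groups [5]. In [3] he reuses this sequence to treat subfields of $\mathbb R$ and arbitrary discrete sets.
- Hieronymi and Tychonievich [4] develop a calculus of best approximations from the left and right. They code every subset of $D^m$ by three reals, constructed by a simultaneous infinite recursion.
- Fornasiero and Hieronymi [1, §§3–4] construct a definable family of sets approximating $\{0,1,\dots,m\}$ and extract the integers from it. The best left approximations of one parameter select certain elements of $D$. At those elements, one reads off the position of a second parameter between its own best left and right approximations. A third parameter truncates the process.

The last two papers prove more general theorems, which are not reproved here. Specialised to $\mathbb R$, the argument of [1] is the simplest previous proof that I know.

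### What is new

The theorem is not new, and the outline of the proof is also borrowed. Extracting $\mathbb Z$ from approximate progressions is Miller's idea [5], used in finite form in [3] and [1]. Building such progressions one term at a time, by perturbing two parameters, comes from [1].

The new ingredient is the coding, which removes the main difficulty of the earlier proofs. Moving a parameter gives it new good approximations from $f(D^n)$, in an order that we do not control. Each earlier proof has to suppress unwanted approximations. To do so, it chooses at every step the *least* element of $D$ whose image lies in a carefully prepared interval.

Here the unwanted approximations are harmless. We colour the reciprocals of the approximation errors of one parameter red, and those of another blue. We record only the gaps that run from a red point to a blue point. Moving a parameter appends a block of a single colour, so nothing inside that block is recorded.

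As a result, the proof needs no choice of least elements, no one-sided approximations, no synchronisation of the parameters along $D$, and no reduction to $n=1$. It also uses no measure theory, no infinite recursion and no cited result.

## 2. The proof

For finite sets $A,B\subseteq\mathbb R$, write $A\approx_\eta B$ if every point of either set is at distance less than $\eta$ from some point of the other.

Fix a nonempty open interval $I$ in which $f(D^n)$ is dense, and put
$$F_t=I\cap f\big(D^n\cap[-t,t]^n\big).$$
Fix a positive integer $t_0$ with $F_{t_0}\neq\emptyset$. From now on, all indices $t$ satisfy $t\ge t_0$. The sets $F_t$ are finite and nonempty, they increase with $t$, and their union $Q$ is a dense subset of $I$.

For $a\in Q$, let
$$S(a)=\Big\{\frac1{\operatorname{dist}(a,F_t)}\ :\ t\ge t_0,\ a\notin F_t\Big\}.$$
If $a\in F_s$, then every $F_t$ that omits $a$ is a subset of $F_s$. So there are only finitely many such sets, and $S(a)$ is finite.

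Our first lemma says that moving $a$ slightly perturbs $S(a)$ and appends a block far to the right, with a known first point.

**Lemma 1.** *Let $a\in Q$ and $\eta>0$. For every $a'\in Q\setminus\{a\}$ sufficiently close to $a$, we can write*
$$S(a')=A'\cup N,\qquad\text{where}\quad A'\approx_\eta S(a)\quad\text{and}\quad \min N=\frac1{|a'-a|}.$$

*Proof.* For $a'$ near $a$, the finitely many sets $F_t$ that omit $a$ also omit $a'$. By continuity of the distance, they contribute to $S(a')$ a set $A'\approx_\eta S(a)$.

Let $N$ be the contribution of the sets $F_t$ that contain $a$. These satisfy $\operatorname{dist}(a',F_t)\le|a'-a|$. For any fixed one of them, equality holds when $a'$ is close enough to $a$. Hence $\min N=1/|a'-a|$. ∎

Given finite sets $A$ ("red") and $B$ ("blue"), let $G(A,B)$ be the set of lengths of the red-to-blue gaps:
$$G(A,B)=\{v-u\ :\ u\in A,\ v\in B,\ u<v,\ (u,v)\cap(A\cup B)=\emptyset\}.$$
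For $a,b\in Q$, put
$$Y(a,b)=G\big(S(a),S(b)\big).$$

**Lemma 2.** *For every finite $X\subseteq(0,\infty)$ and every $\varepsilon>0$, there are $a,b\in Q$ with $S(a)\cap S(b)=\emptyset$ and $Y(a,b)\approx_\varepsilon X$.*

*Proof.* We use induction on $|X|$. If $X=\emptyset$, take $a=b\in F_{t_0}$, so that $S(a)=S(b)=\emptyset$.

Now suppose that $a,b$ work for $X$ and $\varepsilon/2$, and let $r>0$. We find $a',b'$ that work for $X\cup\{r\}$ and $\varepsilon$.

Choose $\eta\in(0,\varepsilon/4)$ so that the intervals
$$J_w=(w-\eta,w+\eta),\qquad w\in S(a)\cup S(b),$$
are pairwise disjoint. Then choose $\delta>0$ so small that Lemma 1 applies within distance $\delta$ of both $a$ and $b$, every $J_w$ lies below $1/\delta$, and $(b,b+\delta)\subseteq I$.

Take any $a'\in Q$ with $0<|a'-a|<\delta$, and let $u=\max S(a')$. By Lemma 1, $u>1/\delta$. Next take any $b'\in Q$ such that $v=1/(b'-b)$ satisfies
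$$u+r<v<u+r+\varepsilon.$$
Such a $b'$ exists by density, because these inequalities describe a nonempty open subinterval of $(b,b+\delta)$.

Write $S(a')=A'\cup N_a$ and $S(b')=B'\cup N_b$ as in Lemma 1. From left to right, the new configuration is
$$\underbrace{A'\cup B'}_{\text{old points, perturbed}}\quad<\quad\underbrace{N_a}_{\text{red, ending at }u}\quad<\quad\underbrace{N_b}_{\text{blue, starting at }v}.$$

The intervals $J_w$ cover $A'\cup B'$. Each $J_w$ contains at least one point of $A'\cup B'$, and contains only points of the colour of $w$. Thus $S(a')\cap S(b')=\emptyset$. Moreover, the red-to-blue gaps of $A'\cup B'$ run between the same pairs of intervals $J_w$ as the old gaps did, so their lengths have changed by less than $2\eta<\varepsilon/2$.

The two appended blocks create exactly one further red-to-blue gap, namely $(u,v)$. Its length is within $\varepsilon$ of $r$. Hence $Y(a',b')\approx_\varepsilon X\cup\{r\}$. ∎

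**Proof of the Theorem.** The order of $\mathbb R$ and the domain $D^n$ of $f$ are definable in $(\mathbb R,+,\cdot,f)$. Hence so are the relations $p\in F_t$, $a\in Q$, $u\in S(a)$ and $y\in Y(a,b)$, directly from their definitions. It therefore suffices to show that a real number $x>0$ is an integer if and only if
$$\forall\varepsilon>0\ \ \exists a,b\in Q\ \ \forall y\in Y(a,b)\cup\{x\}\ \ \exists z\in Y(a,b)\cup\{0\}:\quad |y-z-1|<\varepsilon.\tag{$*$}$$

Suppose that $x$ is a positive integer, and let $\varepsilon>0$. By Lemma 2, choose $a,b$ with $Y(a,b)\approx_{\varepsilon/2}\{1,\dots,x\}$. Each $y\in Y(a,b)\cup\{x\}$ is within $\varepsilon/2$ of some $k\in\{1,\dots,x\}$, and some $z\in Y(a,b)\cup\{0\}$ is within $\varepsilon/2$ of $k-1$. So $(*)$ holds.

Conversely, suppose that $x>0$ satisfies $(*)$. Let $0<\varepsilon<1/2$, and take $a,b$ as in $(*)$. Start at $x$ and repeatedly pass from $y$ to a corresponding $z$, stopping on reaching $0$. All terms are nonnegative, and each step goes down by more than $1/2$. So we reach $0$ after some number $m<2x$ of steps. Each step has length within $\varepsilon$ of $1$, and therefore
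$$\operatorname{dist}(x,\mathbb Z)\le|x-m|<m\varepsilon<2x\varepsilon.$$
Since $\varepsilon$ can be arbitrarily small, $x\in\mathbb Z$. ∎

## 3. Remarks

**Parameters.** If $I$ is chosen with rational endpoints, then $(*)$ uses no parameters.

**Discrete sets and subfields.** The same proof gives the stronger result [3, Theorem A]: *if $K$ is a subfield of $\mathbb R$, $D\subseteq K$ is discrete but not necessarily closed, and $f:D^n\to K$ has somewhere dense image, then $(K,<,+,\cdot,f)$ defines $\mathbb Z$.*

Indeed, for positive $t\in K$, put
$$D_t=\{d\in D:\ |d|\le t\ \text{ and }\ |d-e|\ge 1/t\ \text{ for all } e\in D\setminus\{d\}\}.$$
Each $D_t$ is bounded and $1/t$-separated, hence finite. These sets increase with $t$, and their union is $D$. Thus $F_t=I\cap f(D_t^{\,n})$ is a definable increasing family of finite sets whose union is dense in $I$. This is all that Section 2 uses about the family.

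The sets $S(a)$ and $Y(a,b)$ lie in $K$, because the distance to a nonempty finite set is attained. Since $K$ contains arbitrarily small positive numbers, $(*)$ interpreted in $K$ again defines the positive integers among the positive elements.
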